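\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\psEff}{\overline{\operatorname{Eff}}}
\newcommand{\Pos}{\overline{\operatorname{Pos}}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Def}{Def}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
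\numberwithin{equation}{section}

\begin{document}

\title[Surfaces with $p_g=0$ and no negative curves]{Surfaces of general type with $p_g=0$ and no negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $4$-dimensional irreducible component of the moduli space of surfaces of general type with $p_g=q=0$ and $K^2=3$ whose very general member contains no curve of negative self-intersection. The nef and pseudo-effective cones of such a surface are both equal to the round cone in $\RR^{1,6}$. In particular, every real cohomology class of positive square is, up to sign, a K\"ahler class. The surfaces are smoothings of an Enriques surface with two nodes, glued to itself along two rational curves.

Using another degeneration, we prove that a very general numerical Godeaux surface with any given non-trivial torsion group has non-polyhedral pseudo-effective cone, and so is not a Mori dream space. The same holds in an $8$-dimensional component of simply connected numerical Godeaux surfaces.
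\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a minimal surface $S$ of general type with $p_g=0$, the Picard number is $\rho(S)=10-K_S^2$ and the N\'eron--Severi lattice is determined by the topology. The pseudo-effective cone $\psEff(S)$ is much harder to find.

Keum and Lee \cite{KL} computed it for many families. These turned out to be Mori dream spaces in the sense of \cite{HK}, so their cones are polyhedral, and Keum and Lee asked for an example that is not a Mori dream space. Examples with $\rho=2$ were given in \cite{CCCK}. Fallucca, Pignatelli and Polizzi \cite{FPP} then found one with non-polyhedral cone, the Craighero--Gattazzo surface. Their argument is local at the class of a fibre of a special fibration. It does not determine the cone, and it leaves open what happens at a general point of the moduli space.

Riemann--Roch forces no negative curve to exist on a surface with $p_g=0$ and ample canonical class. Indeed, such a curve $C$ would have $\chi(\OO_S(C))=1+\frac12(C^2-K_SC)\le0$. So one can ask, in the spirit of Nagata's problem for blow-ups of the plane, whether a very general deformation can remove all the negative curves. Our main result shows that this happens, see Theorem \ref{thm:main}.

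\begin{mainthm}\label{thm:A}
The moduli space of surfaces of general type with $p_g=q=0$ and $K^2=3$ has an irreducible component of dimension $4$ whose very general member $S$ contains no curve of negative self-intersection. Equivalently, in suitable coordinates on $N^1(S)\simeq\RR^7$,
\[
\Nef(S)=\psEff(S)=\Bigl\{x_0\ge\sqrt{x_1^2+\dots+x_6^2}\Bigr\}.
\]
\end{mainthm}

Round cones are well known on abelian surfaces, on some K3 surfaces \cite{Ko} and on general Enriques surfaces. Among surfaces of general type with $p_g=0$, the examples without negative curves known to us are the fake projective planes and certain fake quadrics, which have $\rho\le2$. As far as we know, Theorem \ref{thm:A} is the first determination of a non-polyhedral pseudo-effective cone in this class of surfaces.

Li \cite[Question 4.6]{Li} asked whether the $4$-manifold underlying a K\"ahler surface with $p_g=0$ has a \emph{symplectic generic} complex structure, one whose K\"ahler cone fills the corresponding symplectic cone. Cascini and Panov \cite{CP} showed that the answer can be negative, even for minimal surfaces of general type. Theorem \ref{thm:A} gives positive examples with $b_2=7$, see Corollary \ref{cor:kahler}.

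\begin{maincor}\label{cor:B}
Let $S$ be as in Theorem \ref{thm:A}. Then $S$ is not a Mori dream space, and every class of positive square in $H^2(S,\RR)$ is, up to sign, a K\"ahler class.
\end{maincor}

Our second result concerns numerical Godeaux surfaces, that is, the case $K^2=1$. It shows that the non-polyhedrality found in \cite{FPP} on one such surface is the very general behaviour, see Theorem \ref{thm:godeaux}.

\begin{mainthm}\label{thm:C}
For each $m\in\{1,\dots,5\}$ there is an $8$-dimensional irreducible component of the moduli space of numerical Godeaux surfaces, parametrizing surfaces with fundamental group $\ZZ/m$, whose very general member has non-polyhedral pseudo-effective cone. In particular, it is not a Mori dream space.
\end{mainthm}

The groups $\ZZ/m$ with $m\le5$ are all the possible torsion groups, and for each $m\ge2$ the moduli space is irreducible \cite{Re,DR}. So Theorem \ref{thm:C} covers every component with non-trivial torsion. We do not determine the whole cone of these surfaces.

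The proof of Theorem \ref{thm:A} rests on the fact that nefness passes from a special fibre to a very general one. We look for a stable surface $X_0$ which has no negative curves and whose line bundles already span the second cohomology of a smoothing. The normalization of our $X_0$ is an Enriques surface with two nodes, where negative curves can be excluded by lattice theory. We identify two nodal rational curves on it, following the pattern of the dunce hat.

This gluing pattern was used by Soukhanov \cite{So}, with a rational normalization, in his study of dual complexes of degenerations. The construction of surfaces with $p_g=0$ by $\QQ$-Gorenstein smoothing goes back to Lee and Park \cite{LP}. It was applied to normal surfaces birational to Enriques surfaces in \cite{Pa,PPS}.

The paper is organized as follows. Section \ref{sec:prelim} collects some facts about cones in families. Section \ref{sec:enriques} constructs the Enriques surfaces and computes their cones. In Section \ref{sec:main} we glue and smooth them, proving Theorem \ref{thm:A} and Corollary \ref{cor:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:godeaux}, which depends only on Section \ref{sec:prelim}.

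\medskip
\noindent\textbf{Notation and conventions.}
The ground field is $\CC$. \emph{Very general} means outside a countable union of proper closed subvarieties, analytic or algebraic according to the context. We write $\Delta$ for a small disc centred at $0$. A \emph{negative curve} is an irreducible curve $C$ with $C^2<0$.

\section{Preliminaries: cones of surfaces in families}\label{sec:prelim}

Let $S$ be a normal $\QQ$-factorial projective surface with an ample class $h$, and set
\[
\Pos(S):=\{x\in N^1(S)\mid x^2\ge0,\ xh\ge0\}.
\]
This cone is self-dual, and $\Nef(S)\subseteq\Pos(S)\subseteq\psEff(S)$. Either inclusion is an equality if and only if $S$ has no negative curves.

We use two standard facts about a flat projective family of surfaces $\mathcal X\to T$, with $T$ irreducible and $0\in T$.
\begin{itemize}
\item[(F1)] A line bundle on $\mathcal X$ which is nef on $X_0$ is nef on $X_t$ for very general $t$; see \cite[Proposition 1.4.14]{La}.
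\item[(F2)] If $H^2(X_0,\OO_{X_0})=0$, then, after replacing $T$ with a small Stein neighbourhood of $0$, every class in $H^2(X_0,\ZZ)$ comes from a line bundle on $\mathcal X$. This follows from the exponential sequence, since $\mathcal X$ retracts onto $X_0$ and $H^2(\mathcal X,\OO_{\mathcal X})=0$.
\end{itemize}

The next notion replaces the fibration in the criterion of \cite{FPP} with data that survive under deformation.

\begin{definition}
An \emph{obstructing pair} on a smooth projective surface is a pair of divisor classes $(e,v)$ such that $e\ne0$ is nef, $e^2=ev=0$, $v^2<0$, and $vC=0$ for every irreducible curve $C$ with $eC=0$.
\end{definition}

\begin{lemma}[{cf.\ \cite[Proposition 2.3]{CLTU}}]\label{lem:pair}
If $S$ has an obstructing pair, then $\psEff(S)$ is non-polyhedral.
\end{lemma}

\begin{proof}
By the Hodge index theorem, an extremal ray of the face $e^\perp\cap\psEff(S)$ is either spanned by $e$ or has negative square. In the second case it is spanned by an irreducible curve. So $v$ is orthogonal to this face.

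Add a multiple of $e$ to $v$, so that $hv=0$. If $e+\lambda v$ is pseudo-effective, then it lies in the face, so $\lambda v^2=0$. Hence $(e+\RR v)\cap\psEff(S)=\{e\}$. Together with $e^2=ev=hv=0$, this implies non-polyhedrality by \cite[Proposition 3.3]{FPP}, a variant of \cite[Proposition 2.1]{Ra}.
\end{proof}

\begin{lemma}\label{lem:generize}
Let $S$ be a smooth surface with $p_g=q=0$ and $K_S$ ample, and let $\mathfrak M$ be an irreducible component of the moduli space containing $[S]$. If $S$ has no negative curves, or has an obstructing pair, then a very general member of $\mathfrak M$ has the same property.
\end{lemma}

\begin{proof}
Consider a branch of the Kuranishi family of $S$ corresponding to $\mathfrak M$. By (F2) we can identify the Picard groups of its fibres. Let $S_t$ be a very general fibre. By (F1), every nef class on $S$ is nef on $S_t$, so $\Nef(S)=\Pos(S)$ implies $\Nef(S_t)=\Pos(S_t)$.

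Now let $(e,v)$ be an obstructing pair on $S$, and let $C\subset S_t$ be a curve with $eC=0$. By semicontinuity the class of $C$ is effective on $S$. All components of an effective representative are orthogonal to the nef class $e$, so $vC=0$. Thus $(e,v)$ is an obstructing pair on $S_t$.

Finally, very general members of $\mathfrak M$ are conjugate to one another under automorphisms of $\CC$, and both properties are invariant under conjugation.
\end{proof}

\section{Enriques surfaces with two nodes and no negative curves}\label{sec:enriques}

We use Horikawa's model of Enriques surfaces \cite[V.23]{BHPV}. Let $u,v$ be affine coordinates on $Q=\PP^1\times\PP^1$. Let $f(u,v)$ be a form of bidegree $(4,4)$ with $f(-u,-v)=f(u,v)$, and consider the double cover of $Q$
\[
W\colon\ w^2=f(u,v),\qquad \iota(u,v,w):=(-u,-v,-w).
\]
If $\{f=0\}$ is smooth and avoids the four points with $u,v\in\{0,\infty\}$, then $W$ is a K3 surface and $\iota$ acts freely. We write $\pi\colon W\to V=W/\iota$ for the Enriques quotient.

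\subsection{The construction}
Fix $a,b\in\CC\setminus\{0,\pm1\}$, $\alpha,\beta\in\CC^*$ and $s\in\CC$. Define $g(v)=g_0+g_1v+g_2v^2$ and $h(u)=h_0+h_1u+h_2u^2$ by
\begin{align*}
g_0&=1-a^2, & g_1&=\frac{as}{2}+\frac{a^3\alpha}{2(1-a^2)}, & g_0+g_2b^2&=-ah_1,\\
h_0&=1-b^2, & h_1&=\frac{bs}{2}+\frac{b^3\beta}{2(1-b^2)}, & h_0+h_2a^2&=-bg_1.
\end{align*}
Then
\begin{equation}\label{eq:signs}
g(b)=-h(a)=bg_1-ah_1,\qquad g(-b)=h(-a)=-bg_1-ah_1.
\end{equation}
We call the parameters \emph{admissible} if $g(b)g(-b)\ne0$. The condition $g(-b)\ne0$ excludes one value of $s$, and $g(b)\ne0$ means
\begin{equation}\label{eq:adm}
\frac{a^2\alpha}{1-a^2}\ne\frac{b^2\beta}{1-b^2}.
\end{equation}

We prescribe $f$ on the six lines $uv(u^2-a^2)(v^2-b^2)=0$ as follows:
\begin{equation}\label{eq:restr}
\begin{aligned}
f(u,0)&=(1-u^2)^2, &\qquad f(\pm a,v)&=g(\pm v)^2,\\
f(0,v)&=(1-v^2)^2, & f(u,\pm b)&=h(\pm u)^2.
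\end{aligned}
\end{equation}
These data agree at the nine intersection points. Since $H^1(Q,\OO(1,1))=0$, they come from a form $f$ of bidegree $(4,4)$, which we can make invariant by averaging. It is unique up to adding $uv(u^2-a^2)(v^2-b^2)(c+c'uv)$ with $c,c'\in\CC$. Requiring the coefficient of $uv$ in $f$ to be $s$, we are left with a pencil
\[
f=f_0+\mu P,\qquad P:=u^2v^2(u^2-a^2)(v^2-b^2),
\]
where $\mu$ is the coefficient of $u^4v^4$.

The partial derivative $f_v(u,0)$ is an odd cubic with linear term $su$, and its value at $a$ is $2g_0g_1$. So $f_v(u,0)=su+(\alpha-s)u^3$. Arguing in the same way for $f_u(0,v)$, we get
\begin{equation}\label{eq:deriv}
f_v(\pm1,0)=\pm\alpha,\qquad f_u(0,\pm1)=\pm\beta.
\end{equation}

From now on the parameters are admissible. The base points of the pencil are $(\pm1,0)$, $(0,\pm1)$, and the zeros of $f$ on the lines $u=\pm a$ and $v=\pm b$. At the first four points every member is smooth, by \eqref{eq:deriv}. At the others $dP\ne0$, by admissibility. By Bertini's theorem, $\{f=0\}$ is smooth for general $\mu$. For $\mu\ne0$ it avoids the four fixed points. Hence $V$ is an Enriques surface for general $\mu$.

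The surface $W$ contains the smooth rational curves
\begin{align*}
A_1&=\{v=0,\ w=1-u^2\}, & B_1&=\{u=a,\ w=g(v)\},\\
A_2&=\{u=0,\ w=1-v^2\}, & B_2&=\{v=b,\ w=h(u)\}.
\end{align*}
Together with their images under $\iota$, they form a simple normal crossing divisor with eight components. By \eqref{eq:signs}, the curve $B_1$ is disjoint from $B_2$ and from $\iota B_2$. Up to the action of $\iota$, the non-zero intersections between distinct components are
\begin{equation}\label{eq:int}
A_i\cdot\iota A_i=2,\qquad A_1A_2=1,\qquad A_iB_i=1.
\end{equation}

Set $\Gamma_i:=\pi(A_i)$ and $N_i:=\pi(B_i)$. The curve $\Gamma_i$ is obtained from $A_i\simeq\PP^1$ by identifying the points $\pm1$ to a node. The curves $N_1,N_2$ are disjoint $(-2)$-curves, and on $V$ we have
\[
\Gamma_i^2=0,\qquad \Gamma_1\Gamma_2=1,\qquad \Gamma_iN_j=\delta_{ij}.
\]
Let $\lambda\colon V\to Y$ be the contraction of $N_1$ and $N_2$, and denote the image of $\Gamma_i$ again by $\Gamma_i$. Then $Y$ has two nodes, $K_Y$ is numerically trivial, $\rho(Y)=8$, and
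\begin{equation}\label{eq:onY}
\Gamma_1^2=\Gamma_2^2=\tfrac12,\qquad \Gamma_1\Gamma_2=1\qquad\text{on }Y.
\end{equation}

\subsection{The cone of $Y$}
The smoothing will impose conditions on $a,b,\alpha,\beta$. So we need the next result for every admissible value of these parameters.

\begin{proposition}\label{prop:Y}
For all admissible $(a,b,\alpha,\beta,s)$ and very general $\mu$, the surface $Y$ has no negative curves.
\end{proposition}

It suffices to treat the geometric generic member of the pencil. So, until the end of this section, we regard $W$ as a surface over the algebraic closure of $k=\CC(\mu)$. The Galois group $G$ of $k$ acts on $\Pic(W)$ with finite orbits. It commutes with $\iota$ and fixes the eight curves above.

As is customary for Enriques surfaces (see \cite{Na}), we detect $(-2)$-curves through anti-invariant classes on $W$. Put
\[
\Lambda:=\{x-\iota x\mid x\in\Pic(W)\},\qquad \langle n,n'\rangle:=-\tfrac12\,n\cdot n'.
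\]
This form is positive definite by the Hodge index theorem. It is integral because $\langle x-\iota x,n'\rangle=-x\cdot n'$. A \emph{root} is an element $n\in\Lambda$ with $\langle n,n\rangle=2$. Let $\Lambda_0\subseteq\Lambda$ be generated by
\[
\gamma_i:=A_i-\iota A_i,\qquad n_i:=B_i-\iota B_i\qquad(i=1,2).
\]
By \eqref{eq:int}, the Gram matrix of $\gamma_1,\gamma_2,n_1,n_2$ is the non-singular matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}4&-1&-1&0\\-1&4&0&-1\\-1&0&2&0\\0&-1&0&2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:inv}
If $n\in\Lambda$ is $G$-invariant, then $2n\in\Lambda_0$.
\end{lemma}

\begin{proof}
The model $W_k$ of $W$ over $k$ has a rational point, so $\Pic(W)^G=\Pic(W_k)$. The open set $W_k\setminus\{P=0\}$ is the generic fibre of the function $\mu=(w^2-f_0)/P$ on the total space of $\OO(2,2)$ over $Q\setminus\{P=0\}$. This total space is an open subset of $\mathbb A^3$. Hence $\Pic(W_k)$ is generated by the components of $\{P=0\}$.

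These are our eight curves and four more, each residual to one of the $B_i$, $\iota B_i$ in a fibre of a projection to $\PP^1$. The fibre classes are $A_i+\iota A_i$. So $n$ is an integral combination of the eight curves, and $2n=n-\iota n\in\Lambda_0$.
\end{proof}

\begin{lemma}\label{lem:orth}
No root is orthogonal to both $\gamma_1$ and $\gamma_2$.
\end{lemma}

\begin{proof}
Suppose that $n=x-\iota x$ is such a root. Put $r:=\pi_*x$, so that $2x=\pi^*r+n$ and $4x^2=2r^2-4$. As $x^2$ is even, $r^2\equiv2\pmod4$. Moreover,
\[
r\Gamma_i=x(A_i+\iota A_i)\equiv x\gamma_i=0\pmod2 .
\]
We have $\Num(V)=(\ZZ\Gamma_1+\ZZ\Gamma_2)\oplus E_8(-1)$, and every class of $E_8/2E_8$ with norm $2$ modulo $4$ contains a vector of norm $2$. Therefore $r=r_0+2y$, with $r_0^2=-2$ and $r_0\Gamma_1=r_0\Gamma_2=0$.

The class $x':=x-\pi^*y$ satisfies $2x'=\pi^*r_0+n$. It has square $-2$, so $x'$ or $-x'$ is effective. But it is orthogonal to $\pi^*(\Gamma_1+\Gamma_2)$, which is ample, being the pull-back of $\OO_Q(1,1)$. This is a contradiction.
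\end{proof}

\begin{lemma}\label{lem:roots}
The only roots are $\pm n_1$ and $\pm n_2$.
\end{lemma}

\begin{proof}
Let $n$ be another root. Let $O$ be its $G$-orbit and $\bar n$ the average of the elements of $O$. By Lemma \ref{lem:inv}, $\bar n$ is the orthogonal projection of $n$ to $\Lambda_0\otimes\QQ$. By Lemma \ref{lem:orth}, it is non-zero.

If $n'\in O$ and $\langle n,n'\rangle=1$, then $n-n'$ is a root orthogonal to $\Lambda_0$, which is impossible. So $\langle n,n'\rangle\le0$ for all $n'\in O\setminus\{n\}$, and
\[
|O|\,\langle\bar n,\bar n\rangle=\sum_{n'\in O}\langle n,n'\rangle\in\{1,2\}.
\]

By \eqref{eq:gram}, the vectors $n_1$, $n_2$ and
\[
d_\pm:=(2\gamma_1+n_1)\pm(2\gamma_2+n_2)
\]
form an orthogonal basis of $\Lambda_0\otimes\QQ$, with $\langle d_+,d_+\rangle=20$ and $\langle d_-,d_-\rangle=36$. Also $\langle\Lambda_0,d_-\rangle=9\ZZ$. Set
\[
y_i:=\langle n,n_i\rangle,\quad x_i:=\langle n,2\gamma_i+n_i\rangle,\quad p:=x_1+x_2,\quad q:=x_1-x_2 .
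\]
Then $x_i\equiv y_i\pmod2$, and $|y_i|\le1$ because $n\ne\pm n_i$. We have shown that the positive integer
\[
M:=180\,\langle\bar n,\bar n\rangle=90(y_1^2+y_2^2)+9p^2+5q^2
\]
divides $360$. There are three cases.
\begin{itemize}
\item $y_1=y_2=0$. Then $p=2p'$ and $q=2q'$ with $p'\equiv q'\pmod2$, and $9p'^2+5q'^2$ divides $90$. But this number is divisible by $4$ if $p',q'$ are even. If they are odd, it is $14$, $54$, $86$ or greater than $90$. So this case does not occur.
\item Exactly one $y_i$ is non-zero. Then $p,q$ are odd and $9p^2+5q^2\in\{30,90,270\}$. So $5\mid p$, which forces $|p|=5$, $|q|=3$ and $M=360$.
\item Both $y_i$ are non-zero. Then $(p,q)\ne(0,0)$, so $M=360$ and $9p^2+5q^2=180$. This forces $p=0$ and $|q|=6$.
\end{itemize}
In the last two cases $\langle\bar n,\bar n\rangle=2$, so $n=\bar n$ is $G$-invariant. Lemma \ref{lem:inv} then gives $2q=\langle2n,d_-\rangle\in9\ZZ$, a contradiction.
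\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Y}]
Suppose that $C\subset Y$ is a negative curve. Its strict transform $N\subset V$ is also negative, so it is a smooth rational $(-2)$-curve. Write $\pi^*N=B+\iota B$. Then $B-\iota B$ is a root, so it equals $\pm n_i$ for some $i$. Thus $|B(B_i-\iota B_i)|=2$, whence $NN_i=B(B_i+\iota B_i)\ge2$. We obtain
\[
C^2=-2+\tfrac12(NN_1)^2+\tfrac12(NN_2)^2\ge0,
\]
a contradiction.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{A stable surface}
The M\"obius transformation
\[
\phi(u):=\frac{1-u}{1+3u}
\]
exchanges $0$ and $1$ and fixes $-1$. We assume that $b=\phi(a)$, and we identify $A_1$ with $A_2$ by $v=\phi(u)$.

Let $D$ be the seminormal curve obtained from the $u$-line by identifying $0,1,-1$ to one point. The curve $\Gamma:=\Gamma_1+\Gamma_2\subset Y$ has three nodes. Their pairs of branches are
\[
\{u=0,\ v=0\},\qquad\{u=1,\ u=-1\},\qquad\{v=1,\ v=-1\}.
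\]
In the coordinate $u$, these become $\{0,1\}$, $\{1,-1\}$ and $\{0,-1\}$. So there is a finite morphism $\Gamma\to D$, and we can form the push-out \cite{Fe}
\[
\nu\colon Y\longrightarrow X_0:=Y\sqcup_\Gamma D .
\]

The surface $X_0$ is smooth outside $D$. At the singular point of $D$ it is analytically isomorphic to $\{xyz=0\}$, because each pair of branches of $D$ occurs exactly once in the list above. At the point $u=a$, where the two nodes of $Y$ are identified, it is the quotient $\{xy=0\}/\pm1$, where $-1$ changes the sign of $x,y,z$. At all other points of $D$ it is $\{xy=0\}$.

\begin{lemma}\label{lem:X0}
The surface $X_0$ is stable, with $K_{X_0}^2=3$ and $h^1(\OO_{X_0})=h^2(\OO_{X_0})=0$. Every line bundle on $Y$ having the same degree on $\Gamma_1$ and $\Gamma_2$ is the pull-back of a line bundle on $X_0$.
\end{lemma}

\begin{proof}
The singularities are semi-log canonical, and $\nu^*K_{X_0}=K_Y+\Gamma$ is numerically equivalent to $\Gamma$. By \eqref{eq:onY}, $\Gamma\Gamma_i=\frac32$ and $\Gamma^2=3$. Every other curve on $Y$ meets $\Gamma$, since $\Gamma_1+\Gamma_2$ is ample on $V$. So $K_{X_0}$ is ample.

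The group $H_1(D,\ZZ)$ consists of the divisors of degree zero supported on $\{0,1,-1\}$. The two loops generating $H_1(\Gamma,\ZZ)$ map to the basis $[1]-[-1]$, $[0]-[-1]$. Hence $H^1(\OO_D)\to H^1(\OO_\Gamma)$ and $\Pic^0(D)\to\Pic^0(\Gamma)$ are isomorphisms. The remaining claims follow from the exact sequence
\[
0\to\OO_{X_0}\to\nu_*\OO_Y\oplus\OO_D\to\nu_*\OO_\Gamma\to0
\]
and its analogue for the sheaves of units.
\end{proof}

\subsection{The smoothing}
We use $\QQ$-Gorenstein deformation theory, as in \cite[Section 3]{Ha}. At the point $u=a$, which has index $2$, this means that we take equivariant deformations of the cover $\{xy=0\}$. Let $\cT^1$ be the sheaf of first order $\QQ$-Gorenstein deformations of $X_0$. By the local equations, it is a line bundle on $D$. There are no local obstructions, since the index one covers are hypersurfaces.

\begin{lemma}\label{lem:T}
We have $h^1(T_{X_0})=5$ and $h^2(T_{X_0})=0$.
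\end{lemma}

\begin{proof}
Let $R\subset W$ be the sum of the eight curves of Section \ref{sec:enriques}. Their classes are linearly independent, because both \eqref{eq:gram} and the Gram matrix of $\Gamma_1,\Gamma_2,N_1,N_2$ are non-singular. Consider the sequence
\[
0\to T_W(-\log R)\to T_W\to\bigoplus_{C\subset R}N_{C/W}\to0 .
\]
The map $H^1(T_W)\to\bigoplus H^1(N_{C/W})=\CC^8$ is dual to the cycle class map $\CC^8\to H^1(\Omega^1_W)$, so it is surjective. Take $\iota$-invariants and use $h^1(T_V)=10$, $h^2(T_V)=0$. We find that $\mathcal F:=T_V(-\log(\Gamma_1+\Gamma_2+N_1+N_2))$ has $h^1=10-4=6$ and $h^2=0$.

Near $N_i$, the surface $V$ is a neighbourhood of the zero section of $\OO_{\PP^1}(-2)$, with $\Gamma_i$ as a fibre. There $\mathcal F$ is an extension of the pull-back of $\OO_{\PP^1}(1)$ by $\OO$. So $R^1\lambda_*\mathcal F=0$, and $\lambda_*\mathcal F=T_Y(-\log\Gamma)$ has the same cohomology as $\mathcal F$.

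A vector field on $X_0$ is a vector field on $Y$, tangent to $\Gamma$, whose restrictions to $A_1$ and $A_2$ correspond under $\phi$. Taking the difference of the restrictions gives an exact sequence
\[
0\to T_{X_0}\to\nu_*T_Y(-\log\Gamma)\to T_{\PP^1}(-\Sigma)\to0,\qquad\Sigma:=[0]+[1]+[-1]+[a].
\]
The last sheaf has $h^0=0$ and $h^1=1$. The induced map on $H^1$ sends a deformation of $(Y,\Gamma)$ to the difference of the induced deformations of the $4$-pointed curves $(A_1;0,\pm1,a)$ and $(A_2;0,\pm1,b)$. It is non-zero, because in Section \ref{sec:enriques} we can move $a$ while keeping $b$ fixed. The lemma follows.
\end{proof}

Next we determine when $\cT^1$ is trivial. This is Friedman's $d$-semistability condition \cite{Fr}. We identify $\Pic^0(D)$ with $(\CC^*)^3/\CC^*$. Explicitly, given a line bundle of degree zero, we take a non-zero section of its pull-back to $\PP^1$ and divide its values at $0,1,-1$ by a generator at the singular point.

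\begin{lemma}\label{lem:T1}
The line bundle $\cT^1$ has degree zero, and its class is
\begin{equation}\label{eq:class}
\left[-\frac{\beta}{8a}:-\frac{\alpha}{4(1-a)}:\frac{\alpha\beta}{512(1+a)}\right].
\end{equation}
\end{lemma}

\begin{proof}
Outside $\Sigma$ we have $\cT^1=N_{A_1/W}\otimes N_{A_2/W}$, where the deformation $xy=\varepsilon$ corresponds to $\partial_x\otimes\partial_y$. The $2$-form
\[
\omega=\frac{du\wedge dv}{w}=\frac{2\,du\wedge dw}{f_v}
\]
identifies $N_{A_i/W}$ with $\Omega^1_{A_i}$, by $\xi\mapsto\omega(\xi,\cdot)$. So sections of $\cT^1$ become quadratic differentials on the $u$-line. At $u=a$, a generator corresponds to a unit times $(dz)^2$, where $z^2=u-a$. It therefore has a simple pole.

At the triple point, choose the coordinates $x,y,z$ so that the coordinate vectors are the vectors $e_p:=\partial_u|_{u=p}$, for $p=0,1,-1$. The generator $xyz=\varepsilon$ restricts to $z^{-1}\partial_x\otimes\partial_y$ along the $z$-axis, and similarly along the other axes. Thus its leading term at $u=p$ is
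\[
c_p\,\frac{(du)^2}{u-p},\qquad c_p=\omega(e',e_p)\,\omega(e'',e_p).
\]
Here the two factors are computed at the points of $A_1$ and $A_2$ corresponding to $p$. The vectors $e',e''$ are the chosen tangent vectors to the other branch of $\pi^*\Gamma$ at these points.

We compute the factors first with the tangent vectors $\partial_u$ on $A_1$ and $\partial_v$ on $A_2$. At $A_1\cap A_2$ we have $w=1$, so the factor is $-1$ on $A_1$ and $+1$ on $A_2$. At the point $u=1$ of $A_1$ we use the coordinates $(u,w)$. The tangent vector of $A_1$ is $(1,-2)$. That of the other branch is $(-1,-2)$, the image under $\iota$ of the tangent vector $(1,2)$ of $A_1$ at $u=-1$. By \eqref{eq:deriv}, the factor is $8/\alpha$. The same computation gives $8/\alpha$ at $u=-1$. Exchanging $u$ and $v$, we get $-8/\beta$ at the points $v=\pm1$ of $A_2$.

Since $\phi'(0)=-4$, $\phi'(1)=-\frac14$ and $\phi'(-1)=-1$, it follows that
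\[
c_0=\frac14\cdot\Bigl(-\frac{32}{\beta}\Bigr),\qquad
c_1=\frac8\alpha\cdot\Bigl(-\frac14\Bigr),\qquad
c_{-1}=\frac8\alpha\cdot\Bigl(-\frac{32}{\beta}\Bigr).
\]
The pull-back of $\cT^1$ to $\PP^1$ is $\OO(2K_{\PP^1}+\Sigma)$. It is trivial, generated by
\[
\frac{(du)^2}{u(u^2-1)(u-a)} .
\]
The leading coefficients of this differential at $0,1,-1$ are $\frac1a$, $\frac1{2(1-a)}$ and $-\frac1{2(1+a)}$. Dividing them by $c_0,c_1,c_{-1}$ gives \eqref{eq:class}.
\end{proof}

We now choose
\begin{equation}\label{eq:values}
a=2,\qquad b=\phi(2)=-\tfrac17,\qquad\alpha=-96,\qquad\beta=384 .
\end{equation}
The two sides of \eqref{eq:adm} are $128$ and $8$, so the parameters are admissible for general $s$. All three entries of \eqref{eq:class} equal $-24$, so $\cT^1\simeq\OO_D$. We fix such an $s$ and a very general $\mu$.

\begin{proposition}\label{prop:smoothing}
With these choices, $X_0$ has a $\QQ$-Gorenstein smoothing $\mathcal X\to\Delta$. The moduli space has pure dimension $4$ at the smooth fibres.
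\end{proposition}

\begin{proof}
By Lemma \ref{lem:T} and the local-to-global spectral sequence, the tangent space to $\QQ$-Gorenstein deformations is an extension of $H^0(\cT^1)=\CC$ by $H^1(T_{X_0})=\CC^5$. The obstruction space is $H^1(\cT^1)=H^1(\OO_D)=\CC^2$. So the Kuranishi space $\Def$ is cut out in $(\CC^6,0)$ by two equations without linear terms.

The locally trivial deformations form a closed subspace of $\Def$ by \cite{FK}. It is smooth of dimension $5$, by Lemma \ref{lem:T}. Choose coordinates on $\CC^6$ in which it is the hyperplane $H=\{\theta=0\}$. The equations of $\Def$ then have the form
\[
\theta F_1=\theta F_2=0,\qquad F_1(0)=F_2(0)=0 .
\]
Every component of $T:=\{F_1=F_2=0\}\subseteq\Def$ has dimension at least $4$.

We claim that $\dim(T\cap H)\le3$. The double curves of the fibres over $H$ are canonically identified with $D$. So the sheaves $\cT^1$ of these fibres define a holomorphic map $\Phi\colon H\to\Pic^0(D)$. Varying $\alpha$ and $\beta$ gives a locally trivial deformation of $X_0$, on whose base the map \eqref{eq:class} is a local isomorphism. Hence $\Phi$ is a submersion, and $\Phi^{-1}(\OO_D)$ has dimension $3$.

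Let $\xi\in T\cap H$ be close to $0$. The vector $\partial_\theta$ is tangent to $\Def$ at $\xi$, so it defines a global section of $\cT^1$ on the fibre over $\xi$. This section is non-zero at a fixed general point of $D$, because this is so for $\xi=0$. A line bundle of degree zero with a non-zero section on the integral curve $D$ is trivial. Thus $T\cap H\subseteq\Phi^{-1}(\OO_D)$, which proves the claim.

It follows that $T$ has pure dimension $4$ and has no component in $H$. Choose an arc $(\Delta,0)\to(T,0)$, with coordinate $t$, along which $\theta$ vanishes to finite order $l$. The induced deformation is locally trivial modulo $t^l$, but not modulo $t^{l+1}$. Its term of order $l$ is therefore a non-zero section of $\cT^1\simeq\OO_D$, which vanishes nowhere. So the local equations of the family along $D$ are
\[
xy=t^lU,\qquad xyz=t^lU,\qquad\{xy=t^lU\}/\pm1,
\]
where $U$ denotes a unit. The fibres over small $t\ne0$ are smooth.

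Finally, $\Def$ coincides with $T$ outside $H$. The last statement follows from openness of versality and the finiteness of the automorphism groups of stable surfaces.
\end{proof}

\subsection{The cone of the smoothing}
We can now prove Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $S=X_t$ be a very general fibre of the smoothing in Proposition \ref{prop:smoothing}. Then $K_S$ is ample, $p_g(S)=q(S)=0$, $K_S^2=3$, and $S$ has no negative curves. The same holds for a very general member of any irreducible component of the moduli space containing $[S]$. Such a component has dimension $4$.
\end{theorem}

\begin{proof}
The invariants of $S$ and the ampleness of $K_S$ follow from Lemma \ref{lem:X0}. Noether's formula gives $\rho(S)=b_2(S)=7$. Put
\[
L:=(\Gamma_1-\Gamma_2)^\perp\subset N^1(Y)_\QQ .
\]
Since $\rho(Y)=8$ and $(\Gamma_1-\Gamma_2)^2=-1$, the space $L$ has signature $(1,6)$. By Lemma \ref{lem:X0}, it has a basis of line bundles that descend to $X_0$. By (F2), their classes extend to $\mathcal X$. Restriction to $S$ gives a linear map
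\[
\sigma\colon L\longrightarrow N^1(S)_\QQ,
\]
which preserves intersection numbers by flatness. So $\sigma$ is injective, and it is bijective because both spaces have dimension $7$.

By Proposition \ref{prop:Y}, every class in $L\cap\Pos(Y)$ is nef on $Y$, hence on $X_0$. There are countably many such classes, so by (F1) their images are all nef on $S$. As $\sigma$ is an isometry, these images are dense in $\Pos(S)$. Therefore $\Nef(S)=\Pos(S)$.

The remaining statements follow from Lemma \ref{lem:generize} and Proposition \ref{prop:smoothing}.
\end{proof}

\begin{corollary}\label{cor:kahler}
A surface $S$ as in Theorem \ref{thm:main} is not a Mori dream space. Its K\"ahler cone is one of the two connected components of $\{x\in H^2(S,\RR)\mid x^2>0\}$.
\end{corollary}

\begin{proof}
A Mori dream space has polyhedral pseudo-effective cone \cite{HK}, whereas every boundary ray of $\Pos(S)$ is extremal. Since $p_g(S)=0$, we have $H^2(S,\RR)=N^1(S)$, and the K\"ahler cone is the interior of $\Nef(S)$.
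\end{proof}

\begin{remark}
The two nodes of $Y$ play two roles. They give the pole at $u=a$ in Lemma \ref{lem:T1}, without which $\cT^1$ would have degree $-1$. They also lower $\rho(Y)$ to $8$ and raise $\Gamma^2$ to $3$, so that $\dim L=10-K_{X_0}^2$.
\end{remark}

\section{Numerical Godeaux surfaces}\label{sec:godeaux}

The notation of this section is independent of Sections \ref{sec:enriques} and \ref{sec:main}. We use the semi-smooth stable Godeaux surfaces classified by Franciosi, Pardini and Rollenske \cite{FPR}.

Let $E$ be an elliptic curve and let $Y=\operatorname{Sym}^2E$. The space $N^1(Y)$ is spanned by the class $h$ of a coordinate curve and the class $F$ of an Albanese fibre, with $h^2=hF=1$ and $F^2=0$. Let $\Gamma\subset Y$ be a smooth curve of class $3h-F$; it has genus $2$. Assume that $\Gamma$ has an involution $\tau$ with elliptic quotient $B$, and set
\[
X_0:=Y\sqcup_\Gamma B .
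\]
This is a stable surface with $K^2=1$ and $h^1(\OO)=h^2(\OO)=0$. It has normal crossings along $B$, except for two pinch points at the branch points of $\Gamma\to B$. We need the following results of \cite{FPR} and of Fantechi, Franciosi and Pardini \cite[Theorems 1.1 and 1.2, Remark 1.3, Section 4.1]{FFP}.
\begin{itemize}
\item[(G1)] For every $m\le5$ there is such an $X_0$ with $\pi_1(X_0)=\ZZ/m$.
\item[(G2)] The deformation space of $X_0$ is smooth of dimension $8$, and $H^2(T_{X_0})=0$.
\item[(G3)] The restriction $\mathcal L$ of $\cT^1_{X_0}$ to $B$ is a line bundle of degree $5$, and $H^0(\cT^1_{X_0})\to H^0(\mathcal L)$ is surjective.
\end{itemize}
In view of (G1) and (G2), Theorem \ref{thm:C} follows from the next statement.

\begin{theorem}\label{thm:godeaux}
Let $S$ be a very general member of the component of the moduli space whose closure contains $X_0$. Then $\pi_1(S)\simeq\pi_1(X_0)$, and $\psEff(S)$ is non-polyhedral. In particular, $S$ is not a Mori dream space.
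\end{theorem}

\begin{proof}
\emph{Step 1: a semistable model.}
The hyperelliptic involution $j$ of $\Gamma$ commutes with $\tau$, so it induces a non-trivial involution $\bar j$ of $B$. Since $\mathcal L$ is very ample, a general section has five simple zeros. None of them is a pinch point, and none is sent to a zero by $\bar j$. By (G2) and (G3), there is a deformation of $X_0$ over a disc whose first order term induces this section.

Make a base change of order $2$. At a general point of $B$, at one of the five zeros and at a pinch point, the total space has the respective local equations
\[
xy=t^2,\qquad xy=zt^2,\qquad x^2-zy^2=t^2 .
\]
In each case $B=\{x=y=t=0\}$. Let $\mathcal X\to\Delta$ be the blow-up along $B$. The exceptional divisor is the conic bundle $Z\to B$ given by the same equations, read in the homogeneous coordinates $[x:y:t]$. The charts of the blow-up show that $\mathcal X$ and $Z$ are smooth. The central fibre is the reduced normal crossing divisor $Y\cup_\Gamma Z$, where $\Gamma\subset Z$ is the bisection $\{t=0\}$.

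The fibres of $Z\to B$ are smooth except over the five zeros and the pinch points. Over one of the zeros, the fibre is a pair of lines $R+R'$. They meet $\Gamma$ transversally at distinct points $p$ and $\tau p$, respectively. By our choice of the section, the fibre through $jp$ is smooth.

\emph{Step 2: the fundamental group.}
A smooth fibre $X_t$ is obtained by removing tubular neighbourhoods of $\Gamma$ from $Y$ and $Z$ and gluing the boundaries. A meridian of $\Gamma$ bounds a disc in $R$, so it is trivial in $\pi_1(X_t)$. Since $\pi_1(Z)=\pi_1(B)$, van Kampen's theorem gives
\[
\pi_1(X_t)\simeq\pi_1(Y)*_{\pi_1(\Gamma)}\pi_1(B)\simeq\pi_1(X_0).
\]

\emph{Step 3: two classes.}
The map $Y\to E/\pm1=\PP^1$ sending $\{x,y\}$ to $\pm(x-y)$ is an elliptic fibration, with fibre class $F_Y=4h-2F$. Its fibres are irreducible, as $\rho(Y)=2$. Since $F_Y\Gamma=2$, it restricts to the hyperelliptic map on $\Gamma$. Let $F_Z$ be the fibre class of $Z\to B$, and consider
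\[
e=(F_Y,\,F_Z),\qquad v=(0,\,R-R')
\]
in $H^2(Y,\ZZ)\oplus H^2(Z,\ZZ)$. In each pair the two entries have the same degree on $\Gamma$, so both pairs come from $H^2(Y\cup Z,\ZZ)$.

The Mayer--Vietoris sequences give $H^2(\OO_{Y\cup Z})=H^2(\OO_{X_0})=0$. By (F2), $e$ and $v$ extend to line bundles on $\mathcal X$. On $X_t$ they satisfy
\[
e^2=ev=0,\qquad v^2=-4,\qquad K_{X_t}e=F_Y(K_Y+\Gamma)+F_Z(K_Z+\Gamma)=2 .
\]
By (F1), $e$ is nef on $X_t$ for very general $t$.

\emph{Step 4: $(e,v)$ is an obstructing pair.}
Let $t$ be very general, and let $C\subset X_t$ be an irreducible curve with $eC=0$. Then $C$ lies in a component of the relative Hilbert scheme that dominates $\Delta$. So, after a finite base change, it is a fibre of a divisor that is flat over the base. The new total space has local equations $xy=t^n$ along $\Gamma$ and is smooth elsewhere. Hence a positive multiple of this divisor is Cartier. Its restrictions $C_Y$ and $C_Z$ to the components of a central fibre are effective, and
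\[
F_YC_Y+F_ZC_Z=0 .
\]
Thus $C_Y$ and $C_Z$ are supported in fibres. In particular they do not contain $\Gamma$, and they cut out the same divisor $\mathfrak d$ on it.

Write $\mathfrak d(x)$ for the multiplicity of $\mathfrak d$ at $x\in\Gamma$. Since $C_Y$ is a rational combination of fibres, $\mathfrak d$ is $j$-invariant. Since the fibre of $Z$ through $jp$ is smooth, $\mathfrak d(jp)=\mathfrak d(\tau jp)$. Therefore
\[
\mathfrak d(p)=\mathfrak d(jp)=\mathfrak d(j\tau p)=\mathfrak d(\tau p).
\]
This says that $R$ and $R'$ have the same multiplicity in $C_Z$. So $(R-R')C_Z=0$, that is, $vC=0$.

The theorem now follows from Lemmas \ref{lem:generize} and \ref{lem:pair}.
\end{proof}

\begin{remark}
For $m=1,2$, the equality of fundamental groups in Theorem \ref{thm:godeaux} was left open in \cite[Remark 1.3]{FFP}.
\end{remark}

\begin{remark}
We do not know whether a very general numerical Godeaux surface contains negative curves. The argument of Theorem \ref{thm:main} does not apply to the degenerations of this section: their normalization has Picard number $2$, while their smoothings have Picard number $9$.
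\end{remark}

\begin{thebibliography}{CCCK}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CCCK]{CCCK} P. Cascini, F. Catanese, Y. Chen, J. Keum, \emph{Mori dream spaces and $\QQ$-homology quadrics}, Pacific J. Math. 339 (2025), 223--242.

\bibitem[CP]{CP} P. Cascini, D. Panov, \emph{Symplectic generic complex structures on four-manifolds with $b_+=1$}, J. Symplectic Geom. 10 (2012); arXiv:1012.3644.

\bibitem[CLTU]{CLTU} A.-M. Castravet, A. Laface, J. Tevelev, L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. 800 (2023).

\bibitem[DR]{DR} E. Dias, C. Rito, \emph{$\ZZ/2$-Godeaux surfaces}, arXiv:2009.12645.

\bibitem[FPP]{FPP} F. Fallucca, R. Pignatelli, F. Polizzi, \emph{The Picard number of fibred Mori dream surfaces}, arXiv:2608.29485.

\bibitem[FFP]{FFP} B. Fantechi, M. Franciosi, R. Pardini, \emph{Smoothing semi-smooth stable Godeaux surfaces}, Algebr. Geom. 9 (2022); arXiv:2105.00786.

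\bibitem[Fe]{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem[FK]{FK} H. Flenner, S. Kosarew, \emph{On locally trivial deformations}, Publ. Res. Inst. Math. Sci. 23 (1987), 627--665.

\bibitem[FPR]{FPR} M. Franciosi, R. Pardini, S. Rollenske, \emph{Gorenstein stable Godeaux surfaces}, Selecta Math. 24 (2018); arXiv:1611.07184.

\bibitem[Fr]{Fr} R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983), 75--114.

\bibitem[Ha]{Ha} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004), 213--257.

\bibitem[HK]{HK} Y. Hu, S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem[KL]{KL} J. Keum, K.-S. Lee, \emph{Examples of Mori dream surfaces of general type with $p_g=0$}, Adv. Math. 347 (2019); arXiv:1804.08382.

\bibitem[Ko]{Ko} S. Kov\'acs, \emph{The cone of curves of a K3 surface}, Math. Ann. 300 (1994), 681--691.

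\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LP]{LP} Y. Lee, J. Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007), 483--505.

\bibitem[Li]{Li} T.-J. Li, \emph{The space of symplectic structures on closed $4$-manifolds}, arXiv:0805.2931.

\bibitem[Na]{Na} Y. Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. 270 (1985), 201--222.

\bibitem[Pa]{Pa} H. Park, \emph{A complex surface of general type with $p_g=0$, $K^2=4$, and $\pi_1=\ZZ/2\ZZ$}, arXiv:0910.3476.

\bibitem[PPS]{PPS} H. Park, J. Park, D. Shin, \emph{A complex surface of general type with $p_g=0$, $K^2=2$ and $H_1=\ZZ/4\ZZ$}, arXiv:1012.5871.

\bibitem[Ra]{Ra} A. Rabindranath, \emph{Some surfaces with non-polyhedral nef cones}, arXiv:1502.06061.

\bibitem[Re]{Re} M. Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978), 75--92.

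\bibitem[So]{So} L. Soukhanov, \emph{A surface degeneration with non-collapsible contractible dual complex}, arXiv:2012.10995.

\end{thebibliography}

\end{document}
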